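# Volkov's Yang–Baxter identities from one commuting family

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of A. Yu. Volkov's *Noncommutative Hypergeometry*, which consists of three Yang–Baxter identities for the noncompact quantum dilogarithm $\gamma$. The unitaries $\gamma(q+s)\gamma(p+s)$ commute with a single operator of simple spectrum, and hence with one another. The three identities are rearrangements of this fact. No integral is evaluated and no normalizing constant is determined. The pentagon identity is not used; it follows as a limit.

## 1. Introduction

### The theorem

Let $b=e^{i\theta}$ with $0<\theta<\pi/2$, and put $\tau=b^2$ and $c=\cos\theta$. Define

$$
\gamma(z)=\prod_{k\ge0}\frac{1+e^{-2\pi bz+i\pi b^2(2k+1)}}{1+e^{-2\pi z/b-i\pi b^{-2}(2k+1)}},
\qquad g(z)=e^{i\pi z^2},\qquad \alpha=\gamma(0)^2 .
$$

This is the setting of [V, §8], with $\omega=i/(2b)$, $\omega'=ib/2$ and $\hbar=1/(2\pi)$.

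On $L^2(\mathbb R)$ let $qf(x)=xf(x)$ and $pf(x)=f'(x)/(2\pi i)$. A pair of operators is *canonical* if it is unitarily equivalent to $(p,q)$. Any identity proved for $(p,q)$ holds for every canonical pair. We write fractions only for commuting operators. Put $\sigma_1=\alpha g(q)$, $\sigma_2=\alpha g(p)$ and

$$
\sigma_1(\lambda)=\frac{\sigma_1}{\gamma(\frac\lambda2+q)\gamma(\frac\lambda2-q)},\qquad
\sigma_2(\lambda)=\frac{\sigma_2}{\gamma(\frac\lambda2+p)\gamma(\frac\lambda2-p)} .
$$

**Theorem** ([V, Theorem 5]). *For all $\lambda,\mu\in\mathbb R$,*

$$
\begin{aligned}
&\gamma(p)\gamma(\lambda-p)\,\gamma(\mu+p-q)\gamma(\lambda-p+q)\,\gamma(q)\gamma(\mu-q)\\
&\qquad=\gamma(\mu-q)\gamma(q)\,\gamma(p+q)\gamma(\lambda+\mu-p-q)\,\gamma(p)\gamma(\lambda-p),
\end{aligned}\tag{Y1}
$$

$$
\frac{\gamma(-q)}{\gamma(\lambda-q)}\,\frac{\gamma(p)}{\gamma(\lambda+\mu+p)}\,\frac{\gamma(q)}{\gamma(\mu+q)}
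=\frac{\gamma(p)}{\gamma(\mu+p)}\,\frac{\gamma(-q)\gamma(q)}{\gamma(\lambda-q)\gamma(\mu+q)}\,\frac{\gamma(p)}{\gamma(\lambda+p)},\tag{Y2}
$$

$$
\sigma_1(\lambda)\,\sigma_2(\lambda+\mu)\,\sigma_1(\mu)=\sigma_2(\mu)\,\sigma_1(\lambda+\mu)\,\sigma_2(\lambda).\tag{Y3}
$$

Sections 2–5 prove this starting from the infinite product. Section 6 deduces the other theorems and lemmas of [V].

### Previous proofs

The formal power series identities behind the theorem go back to [Sch, FV, FK]. The Hilbert space pentagon identity

$$\gamma(p)\gamma(q)=\gamma(q)\gamma(p+q)\gamma(p)$$

was proposed by Faddeev [F]. There are three established routes to it.

1. Evaluate the integral analogue of Ramanujan's sum, called the $\tau$-binomial theorem, and compare singular integral kernels [FKV, PT, V].
2. Prove the exponential property of $\gamma$ by operator theory. Woronowicz [W] did this for real $b$, and Sołtan [So] proved an analogue for normal operators. A recent treatment for real $b$, using form sums, is in [DSSV].
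3. Construct an invariant Schwartz space for a quantum cluster algebra, and show that the fifth power of a certain unitary is scalar. This is Goncharov's proof for real $b$ [G].

Given the pentagon identity, Volkov applies it six times to obtain (Y1). He then uses Artin's braid relation to reach (Y2) and (Y3). Kashaev [K, §2] obtains (Y3) directly, again with six applications of the pentagon identity. In kernel form, (Y3) is the star–triangle integral of the Faddeev–Volkov model [BMS].

### What is new

The contribution is a shorter proof, based on the observation that it suffices to know that the operators

$$T_s=\gamma(q+s)\gamma(p+s),\qquad s\in\mathbb R,$$

*commute*. This removes two stages of the earlier arguments.

- **One never has to compute $T_s$.** Proving the pentagon identity amounts to identifying $T_0$ as a specific function of $e^{-2\pi bp}+e^{-2\pi bq}$. We need only that each $T_s$ is some function of this operator. Thus we need no $\tau$-binomial theorem, Fourier transform of $\gamma$, eigenfunction expansion or $\gamma$-invariant test space.
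- **The six pentagon moves disappear.** They are replaced by the single equation $T_s^{-1}T_rT_t^{-1}T_s=T_t^{-1}T_r$.

Besides basic spectral theory, the proof uses only Liouville's theorem and the Paley–Wiener theorem for a strip.

Several ingredients have precedents. The computation that $T_0$ commutes with the sum of the two exponentials appears, for formal series, in [V, §7]. Versions of the two-term formula (6) below occur in [W, So, DSSV]; we prove what we need. The link between Yang–Baxter equations and commutativity is classical, and [FoK] reduces the Yang–Baxter equation for exponential solutions to commutativity conditions. The bookkeeping of exponentials in our proof of (Y3) is as in [K].

## 2. The function $\gamma$

Let $S=\{z:0<\operatorname{Im}z<c\}$. For $\varepsilon>0$ put

$$r_\varepsilon(z)=\frac{z-ic}{z-ic-i\varepsilon}.$$

On $\overline S$ we have $|r_\varepsilon|\le1$, and $r_\varepsilon(z)\to1$ as $\varepsilon\to0$ unless $z=ic$.

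**Lemma 1.** *On $\mathbb R$ we have $|\gamma|=1$, and $\gamma(x)\to1$ as $x\to+\infty$. Moreover,*

$$
\frac{\gamma(z+i\beta)}{\gamma(z)}=1+\frac{g(z+i\beta)}{g(z)}\qquad(\beta=b^{\pm1}),\tag{1}
$$

$$
\gamma(z)\gamma(-z)=\alpha\,g(z).\tag{2}
$$

*The functions $\gamma$ and $r_\varepsilon/\gamma$ are holomorphic near $\overline S$, and on $\overline S$*

$$
|\gamma|\le C\max(1,|g|),\qquad |r_\varepsilon/\gamma|\,\max(1,|g|)\le C_\varepsilon .\tag{3}
$$

*Proof.* Since $\bar b=1/b$, the numerator and denominator of $\gamma$ are complex conjugates on $\mathbb R$. Both tend to $1$ as $\operatorname{Re}z\to+\infty$, uniformly in horizontal strips.

A shift by $i\beta$ leaves one of the two products unchanged and reindexes the other. It multiplies $\gamma$ by $1+e^{-2\pi\beta z-i\pi\beta^2}$, which is (1).

Consider the points $ic+ikb+il/b$ with $k,l\in\mathbb Z$. The zeros of the numerator are those with $k\ge0$, and the zeros of the denominator are those with $l<0$. All are simple. Hence $\gamma$ has its zeros at $k,l\ge0$ and its poles at $k,l<0$, and the poles are the negatives of the zeros. The imaginary part of such a point is $c(1+k+l)$. So $\overline S$ contains no pole and exactly one zero, namely $ic$.

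It follows that $\gamma(z)\gamma(-z)/g(z)$ is entire. Put $\rho=g(z+i\beta)/g(z)$. By (1), a shift by $i\beta$ multiplies this entire function by

$$(1+\rho)(1+\rho^{-1})^{-1}\rho^{-1}=1.$$

It is therefore doubly periodic, hence constant. This proves (2).

On $\overline S$, the modulus $|g(x+iy)|=e^{-2\pi xy}$ is at most $1$ for $x\ge0$ and at least $1$ for $x\le0$. We have $\gamma\to1$ at the right end of the strip. By (2), $\gamma/g\to\alpha$ at the left end. Thus $|\gamma|/\max(1,|g|)\to1$ at both ends, and (3) follows by continuity on the remaining compact part. ∎

## 3. Conjugation by $\gamma$

A *linear form* is an operator $\ell=xp+yq+t$ with real coefficients, understood as the self-adjoint closure from the Schwartz space. Put $A_t=e^{2\pi itq}$ and $B_t=e^{2\pi itp}$. The unitaries $A_t,B_t,\sigma_1,\sigma_2$ preserve the Schwartz space. The product rule and the Fourier transform give

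$$
pA_t=A_t(p+t),\qquad qB_t=B_t(q-t),\qquad B_sA_t=e^{2\pi ist}A_tB_s,\tag{4}
$$

$$
p\,\sigma_1=\sigma_1(p+q),\qquad q\,\sigma_2=\sigma_2(q-p).\tag{5}
$$

So $(p+s,q+t)$ and $(p,q-p)$ are canonical pairs. By the Fourier transform, so is $(q,-p)$.

For linear forms $\ell_1,\dots,\ell_n$, write

$$
\langle\ell_1,\dots,\ell_n\rangle=\text{the closure of }\ e^{-2\pi b\ell_1}+\dots+e^{-2\pi b\ell_n},
$$

where the sum is defined on the intersection of the domains. The sum is closable, because the Hermite functions lie in the domains of all its terms and of their adjoints. The order of the $\ell_j$ is irrelevant, and conjugation by a unitary that maps linear forms to linear forms can be carried out entry by entry.

Let $H^2$ be the space of holomorphic functions $F$ on $S$ with $\sup_{0<y<c}\|F(\cdot+iy)\|_2<\infty$. We use the following classical fact [PW, Chapter I].

> **Paley–Wiener theorem.** A function $f\in L^2(\mathbb R)$ lies in the domain of $e^{-2\pi cp}$ if and only if it is the $L^2$ boundary value on $\mathbb R$ of some $F\in H^2$. This extension $F$ is unique, and $F(\cdot+iy)=e^{-2\pi yp}f$ for $0\le y\le c$.

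The operator $v=e^{-2\pi bp}$ is $e^{-2\pi cp}$ followed by a real translation. It therefore has the same domain, and

$$vf(x)=F(x+ib).$$

**Lemma 2.** *Let $\ell=\pm q+t$ with $t\in\mathbb R$. Then*

$$
\gamma(q)^{-1}\langle p\rangle\,\gamma(q)=\langle p,\ p+q\rangle,\tag{6}
$$

$$
\gamma(q)^{-1}\langle p,\ \ell\rangle\,\gamma(q)=\langle p,\ p+q,\ \ell\rangle.\tag{7}
$$

*Proof.* Put $V=\gamma(q)^{-1}v\gamma(q)$ and $w=e^{-2\pi b(p+q)}$. By (5), $w=g(q)^{-1}v\,g(q)$. Let $m=0$ for (6) and $m=e^{-2\pi b\ell}$ for (7). Since $m$ is a multiplication operator,

$$\gamma(q)^{-1}(v+m)\gamma(q)=V+m.$$

So it suffices to prove

$$
v+w+m\ \subset\ V+m\ \subset\ \overline{v+w+m}.
$$

*First inclusion.* Let $f\in D(v)\cap D(w)$, and let $F,G\in H^2$ extend $f$ and $gf$. Then $G=gF$, because $e^{-z^2}(G-gF)$ lies in $H^2$ and has boundary value zero on $\mathbb R$. The first bound in (3) now gives $\gamma F\in H^2$. Hence $f\in D(V)$, and by (1)

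$$
Vf(x)=\frac{\gamma(x+ib)}{\gamma(x)}F(x+ib)
=F(x+ib)+\frac{g(x+ib)}{g(x)}F(x+ib)=(vf+wf)(x).
$$

*Second inclusion.* Let $f\in D(V)\cap D(m)$, and let $\Phi\in H^2$ extend $\gamma f$. By the second bound in (3), both $r_\varepsilon\Phi/\gamma$ and $g\,r_\varepsilon\Phi/\gamma$ lie in $H^2$. Hence $r_\varepsilon f\in D(v)\cap D(w)\cap D(m)$. The first inclusion gives

$$
(v+w+m)(r_\varepsilon f)=(V+m)(r_\varepsilon f)=r_\varepsilon(\cdot+ib)\,Vf+r_\varepsilon\,mf .
$$

As $\varepsilon\to0$, dominated convergence shows that $r_\varepsilon f\to f$ and that the right side tends to $(V+m)f$, both in $L^2$. ∎

## 4. The commuting family

For real $s$ put

$$Q_s=\gamma(q+s),\qquad P_s=\gamma(p+s),\qquad T_s=Q_sP_s.$$

These operators are unitary by Lemma 1.

**Proposition 3.** *The operators $T_s$ commute with one another.*

*Proof.* Let $N=\langle p,q\rangle$. Formula (7) for the canonical pair $(p,q+s)$ gives

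$$
Q_s^{-1}NQ_s=\langle p,\ p+q+s,\ q\rangle.\tag{8}
$$

By (2), $P_s=\alpha\,g(p+s)\,\gamma(-p-s)^{-1}$. Apply (7) to the canonical pair $(q,-p-s)$. Then use $g(p+s)\,q\,g(p+s)^{-1}=q+p+s$, which follows from (5). The result is

$$
P_sNP_s^{-1}=g(p+s)\,\langle q,\ q-p-s,\ p\rangle\,g(p+s)^{-1}=\langle p+q+s,\ q,\ p\rangle .
$$

This is the operator in (8). Hence $T_sNT_s^{-1}=N$.

Formula (6) for the canonical pair $(p,q-p)$ gives

$$
N=U^{-1}vU,\qquad U=\gamma(q-p).\tag{9}
$$

So each unitary $UT_sU^{-1}$ commutes with $v$, hence with $|v|=e^{-2\pi cp}$, and hence with all translations. It is therefore a Fourier multiplier. Fourier multipliers commute. ∎

For any real $r,s,t$ we now have $T_s^{-1}T_rT_t^{-1}T_s=T_t^{-1}T_r$, that is,

$$Q_s^{-1}\,T_rT_t^{-1}\,Q_s=P_s\,T_t^{-1}T_r\,P_s^{-1}.$$

Written out, this reads

$$
\boxed{\ \frac{Q_r}{Q_s}\,\frac{P_r}{P_t}\,\frac{Q_s}{Q_t}
=\frac{P_s}{P_t}\,\frac{Q_r}{Q_t}\,\frac{P_r}{P_s}\ }\tag{$*$}
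$$

This is already a Yang–Baxter equation. It remains to rewrite it in Volkov's three forms.

## 5. Proof of the theorem

**Proof of (Y2).** By (2),

$$
\frac{\gamma(-q)}{\gamma(\lambda-q)}=g(\lambda)^{-1}A_\lambda\,\frac{Q_{-\lambda}}{Q_0}.
$$

Substitute this into both sides of (Y2), move $A_\lambda$ to the left using (4), and cancel $g(\lambda)^{-1}A_\lambda$. What remains is

$$
\frac{Q_{-\lambda}}{Q_0}\,\frac{P_0}{P_{\lambda+\mu}}\,\frac{Q_0}{Q_\mu}
=\frac{P_\lambda}{P_{\lambda+\mu}}\,\frac{Q_{-\lambda}}{Q_\mu}\,\frac{P_0}{P_\lambda}.
$$

This is $(*)$ for the pair $(p+\lambda,q)$, with $(r,s,t)=(-\lambda,0,\mu)$.

**Proof of (Y3).** Write $\lambda=2x$ and $\mu=2y$. By (2),

$$
\sigma_1(2x)=g(x)^{-1}A_x\frac{Q_{-x}}{Q_x},\qquad
\sigma_2(2x)=g(x)^{-1}B_x\frac{P_{-x}}{P_x}.
$$

Multiply (Y3) by $g(x)g(x+y)g(y)$ and move the exponentials to the left using (4). The two sides become

$$
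A_xB_{x+y}A_y\cdot\frac{Q_{-2x-y}}{Q_{-y}}\,\frac{P_{-x}}{P_{x+2y}}\,\frac{Q_{-y}}{Q_y}
$$

and

$$
B_yA_{x+y}B_x\cdot\frac{P_x}{P_{x+2y}}\,\frac{Q_{-2x-y}}{Q_y}\,\frac{P_{-x}}{P_x}.
$$

Both prefactors equal $e^{2\pi iy(x+y)}A_{x+y}B_{x+y}$. The remaining factors agree by $(*)$ for the pair $(p+x,q-y)$, with $(r,s,t)=(-2x,0,2y)$.

**Proof of (Y1).** Let $K_\lambda(z)=\gamma(\frac\lambda2+z)\gamma(\frac\lambda2-z)$, which is an even function. By (5),

$$q\,\sigma_2\sigma_1=\sigma_2\sigma_1(-p),\qquad p\,\sigma_1\sigma_2=\sigma_1\sigma_2\,q.$$

Moving $\sigma_1$ and $\sigma_2$ to the left therefore turns (Y3) into

$$
\sigma_1\sigma_2\sigma_1\bigl[K_\mu(q)K_{\lambda+\mu}(p+q)K_\lambda(p)\bigr]^{-1}
=\sigma_2\sigma_1\sigma_2\bigl[K_\lambda(p)K_{\lambda+\mu}(p-q)K_\mu(q)\bigr]^{-1}.\tag{10}
$$

For every linear form $\ell$, Lemma 1 and dominated convergence give

$$
\gamma(\ell+t)^{\pm1}\to1\quad\text{strongly as }t\to+\infty.\tag{11}
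$$

Products of strongly convergent unitaries converge strongly. So letting $\lambda,\mu\to+\infty$ in (10) yields

$$
\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2.\tag{12}
$$

Hence the two brackets in (10) are equal for all $\lambda,\mu$. Their equality for the pair $(p-\frac\lambda2,\,q-\frac\mu2)$ is (Y1). The theorem is proved. ∎

## 6. Consequences

Equation (12) is Artin's relation [V, Lemma 4]. The other operator results of [V] follow quickly.

**Corollary 4** ([V, Theorem 1]). *The following identities between unitary operators hold:*

$$
\gamma(p)\gamma(q)=\gamma(q)\gamma(p+q)\gamma(p),
$$

$$
\gamma(-q)\gamma(p)\gamma(q)=\gamma(p)\gamma(-q)\gamma(q)\gamma(p).
$$

*Proof.* Let $\lambda,\mu\to+\infty$ in (Y1) and (Y2), using (11). ∎

Put $u=e^{-2\pi bq}$, and keep $v$ and $w$ as in Section 3. Define two functions on the spiral $e^{-2\pi b\mathbb R}$ by

$$X(e^{-2\pi bx})=\gamma(x),\qquad (e^{-2\pi bx})^{1/\tau}=e^{-2\pi x/b}.$$

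Thus $u^{1/\tau}=e^{-2\pi q/b}$ and $v^{1/\tau}=e^{-2\pi p/b}$.

**Corollary 5** ([V, Lemma 2 and Theorem 3]). *Interpret each sum below as its closure. These sums are normal operators, $X$ applied to $u+v$ or to $u+e^{i\pi\tau}vu+v$ is unitary, and*

$$
(u+v)^{1/\tau}=u^{1/\tau}+v^{1/\tau},
$$

$$
X(u+v)=X(u)X(v),\qquad X(u+e^{i\pi\tau}vu+v)=X(v)X(u).
$$

*Proof.* By (9), the closure $N$ of $u+v$ is normal, and its spectral measure is carried by the spiral.

Equation (1) also holds for $\beta=1/b$, and $\operatorname{Re}(1/b)=c$. So the proofs of Lemma 2 and of (9) apply unchanged to the exponentials $e^{-2\pi\ell/b}$. Hence

$$N^{1/\tau}=U^{-1}v^{1/\tau}U=\overline{u^{1/\tau}+v^{1/\tau}}.$$

Next, the pentagon identity for the pair $(p,q-p)$ gives

$$X(N)=U^{-1}\gamma(p)U=\gamma(q)\gamma(p).$$

By (8), $\overline{u+w+v}=\gamma(q)^{-1}N\gamma(q)$. This operator is therefore normal, and applying $X$ to it gives $\gamma(p)\gamma(q)$.

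It remains to check that $u+e^{i\pi\tau}vu+v$ and $u+w+v$ have the same closure. Let $f\in D(v)\cap D(vu)$ have extension $F$. As in Lemma 2, the extension of $uf$ is $e^{-2\pi bz}F$. Since $|g|\le\max(1,|e^{-2\pi bz}|)$ on $S$, we get $gF\in H^2$ and

$$wf(x)=e^{-2\pi bx-i\pi b^2}F(x+ib)=e^{i\pi\tau}vuf(x).$$

Conversely, let $f\in D(u)\cap D(v)\cap D(w)$. Then $e^{-\varepsilon x^2}f$ lies in $D(v)\cap D(vu)$. By dominated convergence it tends to $f$ in the graph norms of $u$, $v$ and $w$ as $\varepsilon\to0$. ∎

**Other values of $b$.** The theorem and the identities of Corollary 4 extend to all $b$ with $\operatorname{Re}b>0$, and in particular to real $b>0$. For such $b$ and real $x$, define $\gamma$ by Faddeev's integral

$$
\gamma_b(x)=\exp\int_{\mathbb R+i\delta}\frac{e^{2ixt}}{4\sinh(bt)\sinh(t/b)}\,\frac{dt}{t},
\qquad 0<\delta<\pi\min(\operatorname{Re}b,\operatorname{Re}b^{-1}).
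$$

This agrees with the product when $\operatorname{Im}b^2>0$ [F, FKV].

The exponent is holomorphic in $b$. It is bounded for $x\ge0$, locally uniformly in $b$. Formula (2) extends from the arc $b=e^{i\theta}$ by the identity theorem. Hence $\gamma_b^{\pm1}$ is bounded on all of $\mathbb R$, locally uniformly in $b$.

Each $\gamma_b(\ell)^{\pm1}$ is therefore a weakly holomorphic, and hence norm holomorphic, family of bounded operators. The identities hold on the arc, so they hold throughout the half-plane.
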